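\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thmx}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ff}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\renewcommand{\gg}{\mathfrak g}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sat}{sat}

\begin{document}

\title[Stability of Symplectic Leaves]{Stability of Symplectic Leaves:\\ Beyond Finite Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Thurston's stability theorem to singular symplectic leaves: a compact, transversely stable leaf is stable if its reduced linear Poisson holonomy is finite and the corresponding cover has vanishing first Betti number. The same statement is false for Lie algebroids. We also give a necessary and sufficient condition for the stability of a compact leaf whose reduced Poisson holonomy group has Kazhdan's property (T).
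\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a compact symplectic leaf of a smooth Poisson manifold $M$. A set is \emph{saturated} if it is a union of leaves, and $S$ is \emph{stable} if it has arbitrarily small saturated neighborhoods. For this it is necessary that $S$ be \emph{transversely stable}, i.~e., that the origin have arbitrarily small saturated neighborhoods for the transverse Poisson structure. In \cite{Fe1} Fernandes introduced the reduced Poisson holonomy group $H$ of $S$. It is a quotient of $\pi_1(S)$, made of germs of outer automorphisms of the transverse structure. He proved a version of Reeb's theorem: a compact, transversely stable leaf with finite $H$ is stable, and the nearby leaves fiber over $S$, each fiber consisting of finitely many transverse leaves.

Finiteness of $H$ is hard to check, since it depends on the whole germ of $M$ along $S$. It is also far from necessary. For regular foliations the first difficulty was overcome by Thurston \cite{Th}, who replaced finite holonomy by conditions on the linear holonomy and on the cohomology of the leaf. Our first result does this for arbitrary symplectic leaves.

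Let $H_0\subset H$ consist of the classes of germs tangent to the identity. Then $H/H_0$ is the reduced \emph{linear} Poisson holonomy group of \cite{GG,Fe1}, which depends only on the first jet of the Poisson tensor along $S$. Let $S_{\mathrm{lin}}\to S$ be the associated covering.

\begin{thmx}\label{thm:A}
Let $S$ be a compact, transversely stable leaf with finite reduced linear Poisson holonomy. Assume that $H^1(S_{\mathrm{lin}};\Rr)=0$ or, more generally, that $\Hom(H_0,\Rr)=0$. Then $S$ is stable, and each leaf near $S$ is a bundle over $S$. Its fiber is a finite union of transverse leaves in each of the following cases:
\begin{enumerate}
\item[a)] the fiber contains a compact transverse leaf;
\item[b)] the adjoint group of the isotropy Lie algebra $\gg$ of $S$ has finite fundamental group (e.~g., $\gg$ is nilpotent or compact);
\item[c)] $H_0$ is finite or perfect.
\end{enumerate}
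\end{thmx}

This contains the theorem of Fernandes, where $H_0$ is finite. His theorem holds for all Lie algebroids \cite{Fe2}, but Theorem~\ref{thm:A} does not (Example~\ref{ex:algebroid}). Our proof uses the fact that a hamiltonian vector field has a zero on every nonempty compact saturated set.

Our second result allows infinite linear holonomy. Call $S$ \emph{spectrally stable} if all eigenvalues of all its linear Poisson holonomy maps have modulus one.

\begin{thmx}\label{thm:B}
Let $S$ be a compact leaf such that $\pi_1(S)$, or more generally $H$, has Kazhdan's property (T). Then $S$ is stable if and only if it is transversely stable and spectrally stable.
\end{thmx}

Finite groups have property (T), so this is a second extension of the stability theorem of \cite{Fe1}. Both stability assertions are special cases of Theorem~\ref{thm:main}.

Let us compare with other work. Holonomy and stability of transversely stable leaves go back to Dazord \cite{Da}. The Reeb--Thurston theorem of Crainic and M\u{a}rcu\c{t} \cite{CM2} concerns regular Poisson structures. The normal form theorems of \cite{CM1,Ma} have a stronger conclusion than ours, but they require $T^*M|_S$ to come from a compact principal bundle with vanishing $H^2$, so that $\gg$ is compact. De Melo, Ribeiro dos Santos and Struchiner \cite{MSS} recently proved Reeb stability theorems for singular Riemannian foliations, and formal neighborhoods of singular leaves are classified in \cite{FL}. We assume no integrability, linearizability or adapted metric. For instance, the transverse structure may be the Jacobian structure on $\Rr^3$ with Casimir $x^2+y^2+z^4$, which is stable although its linear part is not.

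The proof of Theorem~\ref{thm:A} combines Thurston's estimate for the displacement of a word with a hamiltonian correction of the holonomy, chosen separately at each point. The proof of Theorem~\ref{thm:B} starts from an idea of Fisher and Margulis \cite{FM}: averaging over a Kazhdan group still contracts when the action is only partially defined and almost isometric. Here the group acts only on the transverse leaf space, on which there need be no useful continuous functions. We therefore average characteristic functions, and use a recurrence argument to pass from estimates in measure to all orbits.

We leave two questions open. We do not know whether the fibers in Theorem~\ref{thm:A} are finite unions of leaves outside cases a)--c). Nor do we determine exactly which groups can replace Kazhdan groups in Theorem~\ref{thm:B}; Example~\ref{ex:affine} gives a necessary condition.

\tableofcontents

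\section{Poisson Holonomy}

\subsection{Reduction to a Transversal}
We recall what we need from \cite[Section 3]{Fe1}; see also \cite{Vo}. Let $\#:T^*M\to TM$ be the map induced by the Poisson tensor, and let $p:E\to S$ be a small tubular neighborhood. Each fiber of $p$ carries a transverse Poisson structure. The horizontal distribution $\#(\ker dp)^0$ is complementary to the fibers, and $\operatorname{Im}\#$ is its direct sum with the characteristic distribution of the fibers. Lifting a path in $S$ horizontally gives a germ of Poisson isomorphism between fibers.

Identify the fiber $N$ over a base point $x_0$ with a neighborhood of $0$ in $V=\Rr^n$. A germ of Poisson automorphism of $(N,0)$ is \emph{inner} if it is the time-one map of a time-dependent hamiltonian. Modulo inner germs, the germ obtained by lifting a loop depends only on its homotopy class, and the resulting classes form the group $H$. By a \emph{holonomy germ} we mean any Poisson germ whose class lies in $H$. The differentials at $0$ of the holonomy germs are the linear Poisson holonomy maps.

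Near $0$, inner germs move points inside their transverse leaves, and holonomy germs move points inside their leaves in $M$. If $S$ is transversely stable, any Poisson germ maps each transverse leaf close enough to $0$ onto a transverse leaf. Since leaves are the orbits of a group of diffeomorphisms, the saturation of an open set is open, and the interior and closure of a saturated set are saturated.

A finite family of Poisson germs $\phi_i$ will be called \emph{stable} if $0$ has arbitrarily small saturated open neighborhoods $U\subset N$ with $\phi_i(U)=U$ for all $i$.

\begin{prop}\label{prop:reduction}
Let $\phi_1,\dots,\phi_k$ be holonomy germs whose classes generate $H$. Then $S$ is stable iff this family is stable. In that case each leaf near $S$ is a bundle over $S$, whose fiber is the union of one orbit of transverse leaves under the group generated by the $\phi_i$.
\end{prop}

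\begin{proof}
If $W$ is a small saturated open neighborhood of $S$, then $W\cap N$ is saturated and invariant under the $\phi_i^{\pm1}$.

Conversely, cover $S$ by finitely many small geodesically convex balls $O_a$, and join $x_0$ to their centers. Lifting these paths, followed by radial geodesics, gives open embeddings $\tau_a:O_a\times B\to E$, where $B\subset N$ is a ball around $0$. Each $\tau_a(x,\cdot)$ is a Poisson map into the fiber over $x$, and each $\tau_a(O_a\times\{y\})$ lies in one leaf. Hence, in this chart, the leaves are the products of $O_a$ with the leaves of $B$.

Let $U$ be a saturated, invariant, open neighborhood of $0$ with compact closure in $B$, and set $W_a=\tau_a(O_a\times U)$. The closure of $W_a$ in $p^{-1}(O_a)$ lies inside the chart, so $W_a$ is saturated in $p^{-1}(O_a)$. Choose a point $x_{ab}$ in each nonempty $O_a\cap O_b$. The germ $\tau_b(x_{ab},\cdot)^{-1}\tau_a(x_{ab},\cdot)$ is a word in the $\phi_i$ composed with an inner germ. If $U$ is small, these finitely many germs preserve $U$. Then $W_a$ and $W_b$ agree over $x_{ab}$, and therefore over the connected set $O_a\cap O_b$. So $W=\bigcup W_a$ is saturated in $E$. It is arbitrarily small. Once it is relatively compact in $E$, it is saturated in $M$. The charts $\tau_a$ and the form of their transitions give the last assertion.
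\end{proof}

\begin{cor}\label{cor:necessary}
A stable compact leaf is transversely stable and spectrally stable.
\end{cor}

\begin{proof}
The first assertion is part of the proposition. Each holonomy germ and its inverse preserve arbitrarily small neighborhoods of $0$. By Lyapunov's instability theorem, neither differential has an eigenvalue of modulus greater than one.
\end{proof}

\subsection{Inner Germs}
We need two lemmas from the calculus of paths of \cite{DK,CF}, and we prove them in the form used below.

Identify $\gg=T_0^*N$ with the space $V^*$ of linear functions, and write $\#_y:\gg\to V$ for the transverse Poisson tensor at $y$. For $\al\in\gg$ let $e_\al$ be the time-one map of $X_\al(y)=\#_y\al$. Let $G$ be the simply connected group of $\gg$. We fix the sign of the bracket so that $d_0(\beta\circ e_\al^{-1})=\Ad(\exp\al)\beta$, and we let $\Ad(G)$ act on $V$ by the contragredient action.

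For a time-dependent function $h$ defined near $0$, let $f^h_t$ be its flow. Define $g_t\in G$ by $\dot g_tg_t^{-1}=d_0h_t$ and $g_0=1$, and set $\kappa(h)=g_1$. Then $d_0f^h_t$ is the action of $\Ad(g_t)$ on $V$. The hamiltonian $(h*k)_t=h_t+k_t\circ(f_t^h)^{-1}$ generates $f^h_t\circ f^k_t$, and
\[\kappa(h*k)=\kappa(h)\kappa(k).\]
If $\phi$ is a Poisson germ, then $h\circ\phi^{-1}$ generates $\phi f^h_t\phi^{-1}$. When $\phi$ is tangent to the identity, $\kappa(h\circ\phi^{-1})=\kappa(h)$.

Finally, suppose that $h_{s,t}$ depends on a parameter $s$ and has flow $f_{s,t}$. By variation of constants, the isotopy $s\mapsto f_{s,1}$ has hamiltonian
\begin{equation}\label{eq:variation}
K_s=\int_0^1(\partial_sh_{s,t})\circ f_{s,t}\circ f_{s,1}^{-1}\,dt.
\end{equation}

\begin{lem}\label{lem:null}
If $\kappa(h)=1$, then $f^h_1=f^K_1$ for a hamiltonian $K$ with $d_0K_s=0$ for all $s$.
\end{lem}

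\begin{proof}
Let $g_{s,t}$ be a smooth homotopy of based loops in $G$ with $g_{0,t}=1$ and $g_{1,t}=g_t$. Put $a_{s,t}=(\partial_tg_{s,t})g_{s,t}^{-1}$ and $h_{s,t}=a_{s,t}+s(h_t-d_0h_t)$. Then $f_{0,1}=\mathrm{id}$ and $f_{1,1}=f^h_1$. The function \eqref{eq:variation} satisfies
\[d_0K_s=\int_0^1\Ad(g_{s,1}g_{s,t}^{-1})\,\partial_sa_{s,t}\,dt=(\partial_sg_{s,1})g_{s,1}^{-1}=0.\qedhere\]
\end{proof}

\begin{lem}\label{lem:short}
Let $(y_z(t),a_z(t))$, $t\in[0,1]$, be cotangent paths in $N$, so $\dot y_z=\#_{y_z}a_z$. Assume that they depend smoothly on $z\in\Rr^d$, with $y_0\equiv0$ and $a_0\equiv0$. Then there is a smooth $\gg$-valued map $\Phi$, defined near $z=0$, such that
\[y_z(1)=e_{\Phi(z)}(y_z(0)),\qquad \Phi(z)=\int_0^1a_z(t)\,dt+O(|z|^2).\]
\end{lem}

\begin{proof}
By \eqref{eq:variation}, the derivative of $\al\mapsto e_\al(y)$ has the form $\#_{e_\al(y)}\circ\Psi(\al,y)$, where $\Psi$ is smooth, takes values in $\operatorname{End}(\gg)$, and $\Psi(0,y)=\mathrm{id}$. For small $z$, solve
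\[\dot\al=\Psi(\al,y_z(0))^{-1}a_z(t),\qquad \al(0)=0,\]
on $[0,1]$. The curve $e_{\al(t)}(y_z(0))$ solves $\dot y=\#_ya_z(t)$, so it equals $y_z(t)$. Take $\Phi(z)=\al(1)$.
\end{proof}

\section{Holonomy Tangent to the Identity}

\subsection{Fixed Leaves}
Throughout this section, $H_1\subset H_0$ is a subgroup with $\Hom(H_1,\Rr)=0$, generated by the classes of finitely many germs $\chi_1,\dots,\chi_k$.

\begin{prop}\label{prop:fixed}
There exist $\xi\in\gg$ and a neighborhood $O$ of $0$ with the following property: if $y\in O$ and $X_\xi(y)=0$, then every $\chi_i(y)$ lies in the transverse leaf through $y$. If $H_1$ is perfect, or if $\pi_1(\Ad(G))$ is finite, one can take $\xi=0$.
\end{prop}

The statement does not change if we compose the $\chi_i$ with inner germs. We first use this freedom to normalize them.

\begin{lem}\label{lem:normal}
After composing the $\chi_i$ with inner germs, there exist a compact torus $T\subset\Ad(G)$, an element $\xi\in\gg$, and words $\rho_1,\dots,\rho_k$ in $k$ letters such that:
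\begin{enumerate}
\item[i)] $d_0\chi_i$ is the action of an element $t_i\in T$;
\item[ii)] the matrix $(\nu_{ij})$, where $\nu_{ij}$ is the exponent sum of the $j$th letter in $\rho_i$, is invertible over $\Rr$;
\item[iii)] $\rho_i(\chi)=f_1^{K^i}$, with $d_0K^i_t=0$ for all $t$;
\item[iv)] if $\gg_0$ is the fixed space of $T$ and $\gg_1$ is its invariant complement, then $\xi\in\gg_0$, and $\ad\xi$ vanishes on $\gg_0$ and restricts to an automorphism of the vector space $\gg_1$.
\end{enumerate}
If $H_1$ is perfect, or if $\pi_1(\Ad(G))$ is finite, one can take $T=\{1\}$ and $\xi=0$.
\end{lem}

\begin{proof}
Start with $\chi_i$ tangent to the identity. The abelianization of $H_1$ is finite, so there are words $\rho_i$, trivial in $H_1$, which satisfy ii). Write $\rho_i(\chi)=f_1^{h^i}$. This germ is tangent to the identity, so $c_i=\kappa(h^i)$ lies in the center $Z$ of $G$.

Let $T$ be a maximal torus of a maximal compact subgroup of $\Ad(G)=G/Z$. Let $A\subset G$ be its preimage, with Lie algebra $\mathfrak a$. The maps $\pi_1(T)\to\pi_1(G/Z)\to\pi_0(Z)$ are onto, so $A$ is connected. The compact group $T$ acts trivially on $\operatorname{Lie}(Z)$ and on $\mathfrak a/\operatorname{Lie}(Z)$, hence on $\mathfrak a$. Thus $A$ is abelian, and $c_i=\exp\zeta_i$ with $\zeta_i\in\mathfrak a$. Any $\xi\in\mathfrak a$ on which no nonzero weight of $T$ in $\gg\otimes\mathbb C$ vanishes satisfies iv).

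Solve $\sum_j\nu_{ij}\eta_j=-\zeta_i$ in $\mathfrak a$, and set $\chi_j'=e_{\eta_j}\chi_j$. Then i) holds for the $\chi'_j$. The germ $\rho_i(\chi')$ is $\rho_i(\chi)$ multiplied on the left by factors $we_{\pm\eta_j}w^{-1}$, one for each letter of $\rho_i$. Here $w$ is a word in the $\chi_j$, so it is tangent to the identity. Hence $\rho_i(\chi')$ is the time-one map of a hamiltonian on which $\kappa$ takes the value $\exp(\sum_j\nu_{ij}\eta_j)\,c_i=1$. Lemma~\ref{lem:null} gives iii).

If $H_1$ is perfect, choose the words so that $(\nu_{ij})$ is the identity matrix. Then $\exp\eta_i=c_i^{-1}\in Z$. If $\pi_1(\Ad(G))\simeq\pi_0(Z)$ is finite, replace the $\rho_i$ by powers so that the $\zeta_i$, and hence the $\eta_i$, can be chosen in $\operatorname{Lie}(Z)$. In both cases the $\chi_i'$ are tangent to the identity, and i)--iv) hold with $T=\{1\}$ and $\xi=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
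We use the data of the lemma. Let $D_y:V\to V$ be the derivative of $X_\xi$ at $y$. Fix a disk centered at $0\in\mathbb C$ whose closure contains no nonzero eigenvalue of $D_0=-(\ad\xi)^*$. For $y$ near $0$, let $Q_y$ be the spectral projection of $D_y$ for the eigenvalues outside this disk. It is smooth in $y$, and $Q_0^*$ is the projection onto $\gg_1$ along $\gg_0$. In particular, $D_0$ is invertible on the image of $Q_0$ and vanishes on its kernel, $t_i$ commutes with $Q_0$, and $(1-Q_0)t_i=1-Q_0$.

Since $X_\xi$ preserves the Poisson tensor, at its zeros we have $D_y\#_y=-\#_yD_y^*$. The disk is symmetric under $\lambda\mapsto-\lambda$, so
\begin{equation}\label{eq:commute}
X_\xi(y)=0\quad\Longrightarrow\quad Q_y\#_y=\#_yQ_y^*.
\end{equation}

For small $\al=(\al_1,\dots,\al_k)\in\gg^k$, set
\[\psi_i=e_{\al_i}\chi_i,\qquad \Xi_i(\al,y)=(d_y\psi_i)^*\xi-\xi.\]
Then $\Xi_i(\al,0)=t_i^{-1}[\xi,\al_i]+O(|\al|^2)$.

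Expanding the word as before, we see that $\rho_i(\psi)$ is the time-one map of a hamiltonian $h^{i,\al}$ depending smoothly on $\al$. It is the $*$-product of functions $\pm\al_j\circ w^{-1}$, one for each letter of $\rho_i$, and of $K^i$. Each $d_0w$ lies in $T$, so by iii)
\[d_0h_t^{i,0}=0,\qquad (1-Q_0^*)\,d_0h^{i,\al}_t=\sum_j\nu_{ij}(1-Q_0^*)\al_j+O(|\al|^2).\]
Apply Lemma~\ref{lem:short}, with $z=(\al,y)$, to the trajectory of $h^{i,\al}$ starting at $y$, together with the differential of $h^{i,\al}$ along it. We obtain smooth maps $\Phi_i(\al,y)$, vanishing at $(0,0)$, such that
\begin{equation}\label{eq:Phi}
\rho_i(\psi)(y)=e_{\Phi_i(\al,y)}(y)
\end{equation}
and $(1-Q_0^*)\Phi_i(\al,0)=\sum_j\nu_{ij}(1-Q_0^*)\al_j+O(|\al|^2)$.

Now consider the system
\begin{equation}\label{eq:system}
Q_y^*\,\Xi_i(\al,y)+(1-Q_y^*)\,\Phi_i(\al,y)=0,\qquad i=1,\dots,k.
\end{equation}
Its derivative in $\al$ at $(0,0)$ is given by $(\nu_{ij})$ on $\gg_0^k$ and by the maps $t_i^{-1}\ad\xi$ on $\gg_1^k$. It is invertible, so there is a smooth solution $\al(y)$ with $\al(0)=0$. The two terms in \eqref{eq:system} lie in complementary subspaces, so both vanish.

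Let $y$ be a zero of $X_\xi$. Fix $\al=\al(y)$, and put
\[\theta_i=\psi_i(y)-y,\qquad \Theta=\max_i|\theta_i|.\]
We show that $\Theta=o(\Theta)$ as $y\to0$ among the zeros of $X_\xi$.

Since $\psi_i$ is Poisson and $\#_y\xi=0$, we have $X_\xi(y+\theta_i)=d_y\psi_i(\#_y\Xi_i)$. Therefore $\#_y\Xi_i=t_i^{-1}D_0\theta_i+o(\Theta)$. By \eqref{eq:commute} and \eqref{eq:system}, this vector is killed by $Q_y=Q_0+o(1)$. It follows that
\begin{equation}\label{eq:first}
Q_0\theta_i=o(\Theta).
\end{equation}

For the other component we use Thurston's estimate. If $v=O(\Theta)$, then
\[\psi_j(y+v)-y=\theta_j+t_jv+o(\Theta),\qquad \psi_j^{-1}(y+v)-y=t_j^{-1}(v-\theta_j)+o(\Theta).\]
By induction on the length of a word, $\rho_i(\psi)(y)-y=O(\Theta)$ and
\begin{equation}\label{eq:word}
(1-Q_0)\bigl(\rho_i(\psi)(y)-y\bigr)=\sum_j\nu_{ij}(1-Q_0)\theta_j+o(\Theta).
\end{equation}
On the other hand, the hamiltonian vector field of the linear function $\Phi_i=\Phi_i(\al,y)$ has Lipschitz constant $o(1)$. So \eqref{eq:Phi} gives
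\[\rho_i(\psi)(y)-y=\#_y\Phi_i+o(|\#_y\Phi_i|),\]
and hence $\#_y\Phi_i=O(\Theta)$. By \eqref{eq:commute} and \eqref{eq:system}, $(1-Q_y)\#_y\Phi_i=0$. The left side of \eqref{eq:word} is therefore $o(\Theta)$. Since $(\nu_{ij})$ is invertible, $(1-Q_0)\theta_j=o(\Theta)$ for all $j$.

Together with \eqref{eq:first}, this gives $\Theta\le\Theta/2$ for $y$ close to $0$. Thus $\Theta=0$, and $\chi_i(y)=e_{-\al_i}(y)$ lies in the leaf through $y$.
\end{proof}

\subsection{Invariant Neighborhoods}
The leaves found above suffice to confine all the others.

\begin{cor}\label{cor:H1}
If $S$ is transversely stable, then the family $\chi_1,\dots,\chi_k$ is stable. Moreover, the $\chi_i$ preserve every compact transverse leaf near $0$.
\end{cor}

\begin{proof}
Let $U\subset O$ be a saturated open neighborhood of $0$, so small that the $\chi_i^{\pm1}$ map leaves in $U$ onto leaves. Let $U^*$ be the union of the leaves whose closure contains a zero of $X_\xi$ lying in $U$. As $U$ is open and saturated, $U^*\subset U$.

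Suppose that $y\in U$ is a zero of $X_\xi$ in the closure of a leaf $L$. The closure of $\chi_i^{\pm1}(L)$ contains $\chi_i^{\pm1}(y)$, which lies in the leaf of $y$ by Proposition~\ref{prop:fixed}. This closure is saturated, so it contains $y$. Hence $U^*$ is invariant.

Now let $L$ be a leaf with compact closure in $U$. The function $\xi$ has a maximum on $\overline L$, say at $y$. The leaf through $y$ lies in $\overline L$, so $\xi$ annihilates $\operatorname{Im}\#_y$. This says that $X_\xi(y)=0$, and so $L\subset U^*$. By transverse stability $U^*$ is a neighborhood of $0$, and its interior is the required set. If $L$ is compact, then $y\in L$ and $\chi_i(L)=L$.
\end{proof}

\section{Holonomy with Property (T)}

In this section $\Ff$ is a free group of finite rank, $\Sigma$ is the set of its generators and their inverses, and $\Gamma=\Ff/R$ has property (T). No Poisson structure is involved.

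\subsection{Averaging}
In the group algebra $\Rr[\Ff]$, with involution $w^*=w^{-1}$, set
\[P=\frac1{4|\Sigma|}\sum_{s\in\Sigma}(1+s)(1+s)^*,\qquad \Delta=1-P=\frac1{4|\Sigma|}\sum_{s\in\Sigma}(1-s)(1-s)^*.\]
Thus $P$ is a symmetric probability measure on $\Sigma\cup\{1\}$. By Ozawa's theorem \cite{Oz}, there is $\lambda\in(0,1]$ such that the image of $\Delta^2-\lambda\Delta$ in $\Rr[\Gamma]$ is a finite sum of elements $aa^*$.

Suppose that $\Ff$ acts on $\Rr^n$ by homeomorphisms. For a function $f$ and $a=\sum a_ww$, write $f\cdot a=\sum a_w\,f\circ w$, and abbreviate $f\cdot P^j$ to $P^jf$. The next lemma is a form of the contraction principle of \cite{FM}.

\begin{lem}\label{lem:average}
There are constants $c,\beta_0\in(0,1)$ and $C>0$, and a finite set $R_0\subset R$, depending only on $\Sigma$ and $R$, with the following property. Let $0\le\beta\le\beta_0$ and $0\le\delta\le1$. Let $m$ be a Borel measure such that
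\begin{equation}\label{eq:quasi}
\int h\circ s\,dm\le e^\beta\int h\,dm+\delta
\end{equation}
for all $s\in\Sigma$ and all Borel functions $0\le h\le1$. Let $0\le f\le1$ be a Borel function with $\|f\|_{L^2(m)}\le1$, such that $f,Pf,\dots,P^Jf$ are $R_0$-invariant. Then
\[\|(P^jf)\circ s-P^jf\|_{L^2(m)}\le C(e^{-cj}+\sqrt\delta),\qquad s\in\Sigma,\quad 0\le j\le J.\]
\end{lem}

\begin{proof}
We have $(1-\lambda)\Delta-P\Delta P=(\Delta^2-\lambda\Delta)+\Delta P\Delta$, and the last term is a sum of elements $aa^*$. Lifting Ozawa's identity to $\Rr[\Ff]$, we get finite sums
\begin{equation}\label{eq:sos}
(1-\lambda)\Delta-P\Delta P=\sum_ia_ia_i^*+\sum_lb_l(\rho_lw_l-w_l),
\end{equation}
with $b_l\in\Rr$, $\rho_l\in R$ and $w_l\in\Ff$. Applying the augmentation shows that the coefficients of each $a_i$ sum to zero. Let $R_0=\{\rho_l\}$.

Define $\Lambda(a)=-\frac12\sum_wa_w\|f\circ w-f\|^2$ and
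\[\mathcal E(f)=\Lambda(\Delta)=\frac1{4|\Sigma|}\sum_s\|f\circ s-f\|^2.\]
For fixed words $u$ and $v$, telescoping and \eqref{eq:quasi} give
\begin{align*}
\|f\circ u-f\|^2&=O(\mathcal E(f)+\delta),\\
\|f\circ u-f\circ v\|^2&=\|f\circ uv^{-1}-f\|^2+O(\beta\mathcal E(f)+\delta).
\end{align*}
Hence, for a fixed $a$ whose coefficients sum to zero,
\[\|f\cdot a\|^2=-\frac12\sum_{u,v}a_ua_v\|f\circ u-f\circ v\|^2=\Lambda(aa^*)+O(\beta\mathcal E(f)+\delta).\]
We use this for the $a_i$ and for the elements $P(1-s)$. Since $f$ is $R_0$-invariant, $\Lambda$ kills the last sum in \eqref{eq:sos}. So, if $\beta_0$ is small,
\[\mathcal E(Pf)\le(1-\lambda)\mathcal E(f)+O(\beta\mathcal E(f)+\delta)\le(1-\lambda/2)\mathcal E(f)+O(\delta).\]
The same holds for each $P^jf$ with $j\le J$, and $\mathcal E(f)=O(1)$. The lemma follows by iteration.
\end{proof}

\subsection{Actions on a Space of Leaves}
Let $\sim$ be an equivalence relation on an open neighborhood of $0$ in $\Rr^n$. Assume that the saturation $\sat(A)$ of an open set $A$ is open, and that $0$ has arbitrarily small saturated open neighborhoods.

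\begin{prop}\label{prop:kazhdan}
Let $\Ff$ act by germs of $C^1$ diffeomorphisms of $(\Rr^n,0)$. Suppose that:
\begin{enumerate}
\item[i)] near $0$, each $s\in\Sigma$ maps equivalent points to equivalent points;
\item[ii)] for each $\rho\in R$, one has $\rho y\sim y$ for all $y$ in some neighborhood of $0$;
\item[iii)] for each $w\in\Ff$, all eigenvalues of $d_0w$ have modulus one.
\end{enumerate}
Then $0$ has arbitrarily small saturated open neighborhoods invariant under $\Sigma$.
\end{prop}

\begin{proof}
Fix $0<\beta\le\min(\beta_0,c/400)$ and put $\eps=\beta/n$. By a theorem of Conze and Guivarc'h \cite{CG}, a linear group satisfying iii) preserves a flag of subspaces and an inner product on each successive quotient. Rescaling these quotients, we find a euclidean norm with $\|d_0s\|\le e^{\eps/2}$ for all $s\in\Sigma$. Cut off the nonlinear part of each generator outside a small ball. We may then assume that $\Ff$ acts on all of $\Rr^n$, and that each $s\in\Sigma$ is $e^\eps$-Lipschitz. Lebesgue measure $\mu$ satisfies \eqref{eq:quasi} with $\delta=0$.

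Choose a saturated open neighborhood $U$ of $0$ inside the unit ball, with $\mu(U)\le1$. By i) and ii), we can take it so small that each $s\in\Sigma$ maps classes in $U$ onto classes, and each $\rho\in R_0$ maps every class in $U$ onto itself. Call a Borel function \emph{basic} if it is constant on classes and vanishes outside $U$. Basic functions are $R_0$-invariant.

Fix $b>0$ with $B(0,2b)\subset U$. It suffices to prove that the $\Ff$-orbit of some ball around $0$ stays in $\overline B(0,b)$. Indeed, the saturation of this orbit is then open and invariant, and it is small when $b$ is small. So suppose that there are points $x$, arbitrarily close to $0$, whose orbit leaves $\overline B(0,b)$.

We first fix a large power of two $\ell_0$, and then take such a point $x$ sufficiently close to $0$. Constants $C$ depend on neither choice. Let $\gamma$ be a shortest word with $|\gamma x|>b$, and let $J$ be the power of two with $4J\le|\gamma|<8J$. Note that $J\to\infty$ as $x\to0$. Set $x^-=x$ and $x^+=\gamma x$. In what follows $\ell$ runs over the powers of two from $\ell_0$ to $J$, and
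\[r_\ell=e^{-10\eps\ell},\qquad q_\ell=e^{-12\beta\ell},\qquad \tau_\ell=e^{-30\beta\ell}.\]

If $|w|\le|\gamma|$, minimality of $\gamma$ shows that the points of $wB(x,r_J)$ have norm at most $e^\eps b+e^{-2\eps J}<2b$. Hence the open sets
\[Y_j=\sat\Bigl(\bigcup_{|w|\le j}wB(x,r_J)\Bigr),\qquad 0\le j\le4J,\]
lie in $U$, and $sY_j\subset Y_{j+1}$ for $s\in\Sigma$ and $j<4J$. Define
\[A^\pm_\ell=Y_{2J}\cap\sat B(x^\pm,r_\ell),\qquad f_\ell^\pm=\mathbf 1_{A_\ell^\pm},\qquad u_\ell^\pm=P^Jf^\pm_\ell.\]
The functions $P^jf_\ell^\pm$ are basic for $j\le J$, and so are their compositions with elements of $\Sigma$. Since $A_J^-=Y_0$, the function $u_J^-$ vanishes outside $Y_J$. By Lemma~\ref{lem:average} and $\mu(U)\le1$,
\begin{equation}\label{eq:almost}
\|u_\ell^\pm\circ s-u_\ell^\pm\|_{L^1(\mu)}\le Ce^{-cJ},\qquad s\in\Sigma.
\end{equation}

\emph{Step 1: recurrence.} We claim that
\begin{equation}\label{eq:return}
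P^\ell f_\ell^\pm\ge q_\ell\quad\text{on }Y_J\cap\sat B(x^\pm,r_\ell/2).
\end{equation}
The left side is basic, so it is enough to consider $y\in Y_J\cap B(x^\pm,r_\ell/2)$. Let $w,w'$ be independent random words with law $P^{\ell/2}$. The points $wy$ and $w'y$ lie in $B(0,e^{\eps\ell/2})$. Divide this ball into at most $Ce^{11\beta\ell}$ cells of diameter less than $e^{-\eps\ell/2}r_\ell/2$. By the Cauchy--Schwarz inequality, the two points fall in the same cell with probability at least $C^{-1}e^{-11\beta\ell}\ge q_\ell$. In that event $|w^{-1}w'y-y|<r_\ell/2$, so $w^{-1}w'y\in A_\ell^\pm$. Since $w^{-1}w'$ has law $P^\ell$, the claim follows.

\emph{Step 2: a set on which both $u_J^-$ and $u_J^+$ are large.} The ball $B^+=B(x^+,r_J^2)$ has measure at least $C^{-1}e^{-20\beta J}$, and $\gamma^{-1}B^+\subset B(x,r_J/2)$. By \eqref{eq:return}, $u_J^-\circ\gamma^{-1}\ge q_J$ on $B^+$. Telescoping \eqref{eq:almost} gives
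\[\|u_J^-\circ\gamma^{-1}-u_J^-\|_{L^1(\mu)}\le CJe^{(8\beta-c)J}.\]
So the part of $B^+$ where $u_J^-<q_J/2$ has measure at most $CJe^{(20\beta-c)J}$. Its complement $\Omega$ in $B^+$ therefore satisfies $\mu(\Omega)\ge e^{-21\beta J}$. As $u_J^->0$ on $\Omega$, we have $\Omega\subset Y_J$. Then \eqref{eq:return} gives $u_J^+\ge q_J$ on $\Omega$.

\emph{Step 3: an approximate ergodic component.} For each $\ell$, divide $[0,1]$ into at most $e^{31\beta\ell}$ intervals of length at most $\tau_\ell/2$. The sum of all the $\ell$ is less than $2J$. Hence there is a set $\Omega_0\subset\Omega$, of measure at least $e^{-145\beta J}$, on which each $u_\ell^\pm$ takes values in a single interval. Let $z_\ell^\pm$ be the values of these functions at one point of $\Omega_0$. Put
\[\omega=\max\Bigl(0,\;1-\max_{\ell,\pm}\frac{|u_\ell^\pm-z_\ell^\pm|}{\tau_\ell}\Bigr),\qquad m=\frac{\omega\,\mu}{\int\omega\,d\mu}.\]
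We have $\omega\ge1/2$ on $\Omega_0$. Since $z_J^-\ge q_J/2>\tau_J$, the function $\omega$ vanishes outside $Y_J$. So $m$ is a probability measure carried by $Y_J$.

By \eqref{eq:almost}, $\|\omega\circ s-\omega\|_{L^1(\mu)}\le CJe^{(30\beta-c)J}$. After division by $\int\omega\,d\mu$, this is at most $CJe^{(175\beta-c)J}$. Therefore $m$ satisfies \eqref{eq:quasi} with $\delta=e^{-200\beta J}$. Apply Lemma~\ref{lem:average} to $m$, and sum over $\ell\le j<J$:
\[\|P^\ell f_\ell^\pm-u_\ell^\pm\|_{L^2(m)}\le C(e^{-c\ell}+Je^{-100\beta J})\le\tau_\ell.\]
By the definition of $\omega$, it follows that
\begin{equation}\label{eq:mixing}
\|P^\ell f_\ell^\pm-z_\ell^\pm\|_{L^2(m)}\le2\tau_\ell.
\end{equation}

\emph{Step 4: descent.} We show that $z_\ell^\pm\ge q_\ell/2$ for all $\ell$. For $\ell=J$ this is Step 2. Assume it for $2\ell$, and omit the sign. By \eqref{eq:mixing} and \eqref{eq:quasi},
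\[\frac{q_{2\ell}}4\le\int P^{2\ell}f_{2\ell}\,dm\le e^{2\beta\ell}\bigl(m(A_{2\ell})+2\ell\delta\bigr).\]
Hence $m(A_{2\ell})\ge\frac14e^{-26\beta\ell}-2\ell\delta\ge e^{-28\beta\ell}$. Since $r_{2\ell}\le r_\ell/2$, inequality \eqref{eq:return} gives $P^\ell f_\ell\ge q_\ell$ on $A_{2\ell}\cap Y_J$. Using \eqref{eq:mixing} again, we find
\[q_\ell-z_\ell\le2\tau_\ell\,m(A_{2\ell})^{-1/2}\le2e^{-16\beta\ell}\le q_\ell/2,\]
which completes the induction.

\emph{Step 5: a class which is too long.} Take $\ell=\ell_0$. By Step 4 and \eqref{eq:mixing}, each of the two sets $\{P^\ell f_\ell^\pm=0\}$ has $m$-measure at most $(4\tau_\ell/q_\ell)^2<1/2$. So there are a point $y$ and words $w_\pm$, of length at most $\ell_0$, with $w_\pm y\in A_{\ell_0}^\pm$.

The class of $w_-y$ contains a point of norm at most $|x|+r_{\ell_0}\le2r_{\ell_0}$. The word $w_+w_-^{-1}$ maps this class onto the class of $w_+y$, since all intermediate images lie in $Y_{4J}\subset U$. Thus the class of $w_+y$ contains a point of norm at most $2e^{-8\eps\ell_0}$. It also meets $B(x^+,r_{\ell_0})$, so it contains a point of norm at least $b/2$. But $B(0,b/2)$ contains a saturated neighborhood of $0$. For large $\ell_0$ this is a contradiction.
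\end{proof}

\section{Stability}

\subsection{The Stability Theorems}
We now combine the last two sections.

\begin{thm}[Local Stability]\label{thm:main}
Let $S$ be a compact symplectic leaf. Suppose that $H$ has a finitely generated normal subgroup $H_1\subset H_0$ such that $\Hom(H_1,\Rr)=0$ and $H/H_1$ has property (T). Then $S$ is stable if and only if it is transversely stable and spectrally stable.
\end{thm}

\begin{proof}
Necessity is Corollary~\ref{cor:necessary}. For the converse, let $\chi_j$ represent generators of $H_1$. By Corollary~\ref{cor:H1}, they preserve a small saturated open neighborhood $U_1$ of $0$. For $y,y'\in U_1$, write $y\sim y'$ if some word in the $\chi_j$ maps the leaf of $y$ onto the leaf of $y'$. For this relation saturations of open sets are open. By the same corollary, $0$ has arbitrarily small saturated open neighborhoods.

Let $\phi_i$ represent generators of $H$, let $\Ff$ be the free group on the $\phi_i$, and write $H/H_1=\Ff/R$. We check the hypotheses of Proposition~\ref{prop:kazhdan}. Each $s\in\Sigma$ maps leaves near $0$ onto leaves. By normality, each $s\chi_j^{\pm1}s^{-1}$ is a word in the $\chi_l$ composed with an inner germ. These finitely many identities hold on a common neighborhood of $0$, which gives i). Each $\rho\in R$ is also such a composition, which gives ii). Condition iii) follows from spectral stability.

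Hence the family $\phi_i$ is stable, and Proposition~\ref{prop:reduction} applies.
\end{proof}

Theorem~\ref{thm:B} is the case $H_1=\{1\}$, since property (T) passes from $\pi_1(S)$ to its quotient $H$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The group $H_0$ is a quotient of $\pi_1(S_{\mathrm{lin}})$. So it is finitely generated, and $H^1(S_{\mathrm{lin}};\Rr)=0$ implies $\Hom(H_0,\Rr)=0$. Every holonomy germ has a power whose differential at $0$ is that of an inner germ. Inner germs preserve small saturated neighborhoods, so their eigenvalues have modulus one. Hence $S$ is spectrally stable. Theorem~\ref{thm:main}, with $H_1=H_0$, shows that $S$ is stable. By Proposition~\ref{prop:reduction}, nearby leaves are bundles whose fibers are orbits of transverse leaves.

Let $\chi_j$ represent generators of $H_0$, and let $g_1=\mathrm{id},\dots,g_d$ represent its cosets. Each $\phi_i^{\pm1}g_a$ is the composition of some $g_b$, a word in the $\chi_j$, and an inner germ. So if a transverse leaf $L$ near $0$ is preserved by the $\chi_j$, its orbit is contained in $\{g_1L,\dots,g_dL\}$. By Corollary~\ref{cor:H1}, this applies to compact $L$. By Proposition~\ref{prop:fixed} with $\xi=0$, it applies to every $L$ near $0$ in case b), and also when $H_0$ is perfect. If $H_0$ is finite, we argue in the same way with the trivial subgroup in place of $H_0$.
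\end{proof}

\subsection{Examples}
We write $\tilde S$ for the universal cover of $S$.

\begin{ex}
The group $\Gamma=SO_5(\Zz[1/5])\subset SO(5)$ is a cocompact lattice in the rank two group $SO_5(\mathbb Q_5)$. So it is infinite, finitely presented, and has property (T); see \cite{BHV}. By Gompf's theorem \cite{Go}, it is the fundamental group of a closed symplectic manifold $S$. In $(\tilde S\times_\Gamma\Rr^5)\times\mathfrak{su}(2)^*$ this $S$ is a singular leaf with infinite reduced linear holonomy. By Theorem~\ref{thm:B}, it is stable in every Poisson manifold in which it is a transversely stable leaf with the same linear holonomy.
\end{ex}

\begin{ex}\label{ex:affine}
The hypotheses on the groups cannot be omitted. Let $S$ be a closed symplectic manifold, with $\Gamma=\pi_1(S)$. If $H^1(S;\Rr)\neq0$, let $\Gamma$ act on $\Rr$ through a nonzero homomorphism to the flow of $\frac{t^2}{1+t^2}\partial_t$. The leaf $S\subset\tilde S\times_\Gamma\Rr$ is transversely stable and has trivial linear holonomy, but it is not stable.

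Next, suppose that $\Gamma$ acts on a euclidean space $W$ by isometries $v\mapsto A_\gamma v+b_\gamma$ with no fixed point, hence with unbounded orbits. The linear action $(v,t)\mapsto(A_\gamma v+tb_\gamma,t)$ makes $S$ a leaf of $\tilde S\times_\Gamma(W\oplus\Rr)$ which is transversely and spectrally stable, but not stable. So the criterion of Theorem~\ref{thm:B} can hold for all leaves with fundamental group $\Gamma$ only if every isometric action of $\Gamma$ on a finite dimensional euclidean space has a fixed point. By the Delorme--Guichardet theorem \cite{BHV}, property (T) is this same condition for all real Hilbert spaces.
\end{ex}

\begin{ex}\label{ex:algebroid}
Theorem~\ref{thm:A} fails for Lie algebroids. Let $N=\mathbb C^2\times\Rr$, with coordinates $(v,w,t)$. Choose disjoint compact intervals $I_j\subset(0,1)$ converging to $0$, and nonzero bump functions $b_j$ supported in $I_j$. If the integers $n_j$ grow fast enough, there is a smooth function $a$ with $a(0)=0$ and $a=1/n_j$ on $I_j$. Put
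\[X=\partial_{\arg v}+a(|w|^2)\,\partial_{\arg w},\qquad f=\sum_j\eps_j\,b_j(|w|^2)\operatorname{Re}(\bar v\,w^{n_j}),\]
where the $\eps_j>0$ decrease so fast that $f$ is smooth. Then $Xf=0$. The maps
\[\sigma(v,w,t)=(-v,w,t),\qquad \tau(v,w,t)=(v,w,t+f(v,w))\]
preserve $X$, and $\sigma\tau\sigma=\tau^{-1}$. They define an action of the infinite dihedral group $\Gamma$ on the action algebroid $\Rr\ltimes N$ of $X$.

Let $S=\Rr P^3\#\Rr P^3$, so that $\pi_1(S)=\Gamma$ and $H^1(S;\Rr)=0$. Then $S$ is a compact leaf of the Lie algebroid $(T\tilde S\times(\Rr\ltimes N))/\Gamma$. It is transversely stable, since $X$ is tangent to the spheres around $0$. Its reduced linear holonomy is trivial: $\tau$ is tangent to the identity, and $\sigma$ has the same linear part as the time-$\pi$ flow of $X$. However, there are points arbitrarily close to $0$ where $f\ne0$, and their $\tau$-orbits are unbounded. So $S$ is not stable. The transverse leaves through these points are circles on which $X$ has no zero, which is impossible for a hamiltonian vector field on a compact symplectic leaf.
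\end{ex}

\end{document}
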